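\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Hochschild cohomology of infinitesimal Hecke algebras]
{Hochschild cohomology of infinitesimal Hecke algebras of
$\mf{sp}_{2n}$ and $\mf{gl}_n$}
\author{Claude}
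\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Hochschild cohomology ring of the infinitesimal Hecke
algebras $H_\beta$ of $\mf{sp}_{2n}$ and $\mf{gl}_n$, for every $n$ and
every parameter $\beta$, including $\beta=0$. This extends a theorem of
Tikaradze and Khare, which covers degrees $0$ and $1$ for $\mf{sl}_2$.
We then read off the derivations and the commutator quotient. For
$\mf{sl}_2$ and $\beta\ne0$ the cohomology is free over the center; we
show that it can have torsion for $\mf{sp}_{2n}$ as soon as $n\ge2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Infinitesimal Hecke algebras were defined by Etingof, Gan and Ginzburg
\cite{EGG}. Let $k$ be an algebraically closed field of characteristic
zero, $\g$ a reductive Lie algebra over $k$, and $V$ a finite-dimensional
$\g$-module. These algebras are the PBW deformations of $U(\g\ltimes V)$
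in which commutators of vectors lie in $U\g$. For $\mf{sp}_{2n}$ acting on
$k^{2n}$, and for $\mf{gl}_n$ acting on $k^n\oplus(k^n)^*$, they form a
family $H_\beta$ indexed by polynomials $\beta$.

Tikaradze and Khare \cite[Theorem 2.1]{TK} computed $HH^0$ and $HH^1$ for
$\g=\mf{sl}_2$. The center is a polynomial ring in one variable, and
$HH^1$ is zero for $\beta\ne0$ and free of rank one for $\beta=0$. They
also conjectured that, for $\beta\neq0$, the commutator quotient is free
over the center.

The center has since been found in higher rank, by Tikaradze \cite{T} for
$\mf{gl}_n$, and by Losev and Tsymbaliuk \cite{LT} in both types. Its
Poisson analogue is due to Ding and Tsymbaliuk \cite{DT}. In \cite{LT} the
universal family of algebras $H_\beta$ with $\beta$ of a given degree is
identified with a finite $W$-algebra. For central reductions of
$W$-algebras, Etingof and Schedler \cite{ES} computed $HH_0$ at every
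central character, and all of $HH_*$ at a generic one. The algebra
$H_\beta$ lies between a $W$-algebra and its central reductions, since $n$
of the Casimir elements remain unspecialized. For $\mf{gl}_1$, Hochschild
homology is treated in \cite{GG}, and the Poisson cohomology for a nonzero
homogeneous parameter in \cite{P}. We know of no earlier computation of
the higher cohomology of $H_\beta$ for general $n$ and $\beta$.

\subsection{Results}
Let $\g$ be $\mf{sp}_{2n}$ or $\mf{gl}_n$, and let $m=\deg\beta$.

\begin{itemize}
\item We compute the ring $HH^*(H_\beta)$ for all $n$ and $\beta$ (Theorem
\ref{main}). For $\beta\ne0$ it is the Koszul homology of $n$ explicit
elements in a truncated polynomial ring in $m$ variables over the center.
For $\beta=0$ we give generators and relations.

\item For $\mf{sl}_2$ and $\beta\ne0$, the modules $HH^0,\dots,HH^5$ are
free over the center, of ranks $1,0,m,1,0,m$. In every rank we find the
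outer derivations and the commutator quotient (Corollaries \ref{Cder} and
\ref{Ccomm}).

\item Freeness fails in higher rank. For $\mf{sp}_{2n}$ with $n\ge2$, and
each $m\ge2$, there is exactly one parameter of degree $m$, up to scaling,
for which $HH^4$ is not free (Corollary \ref{Cfree}).
\end{itemize}

We do not compute the Gerstenhaber bracket, and we do not treat the
orthogonal family.

The proof starts with two known reductions. Kontsevich's theorem on cup
products leads to Poisson cohomology, and the transgression method of
Chevalley and Cartan leads from there to a complex of invariant polyvector
fields. The main work is to compute the cohomology ring of this complex
(Section \ref{Sinv}) and its characteristic classes (Section \ref{Schar}).
No $W$-algebras are used.

\section{The cohomology ring}

We treat the following two cases together:
\[
\g=\mf{sp}_{2n},\ V=k^{2n},\ \nu=2;\qquad
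\g=\mf{gl}_n,\ V=k^n\oplus(k^n)^*,\ \nu=1 .
\]
Let $G$ be $Sp_{2n}$ or $GL_n$, let $\omega$ be the standard symplectic
form on $V$, and put $\mf l=\g\ltimes V$. Identify $\g^*$ with $\g$ by the
trace form. For $A\in\g$ define a monic polynomial $Q(u)$ of degree $n$ by
$Q(\lambda^\nu)=\det(\lambda-A)$. Let $B$ be the operator on $V$ equal to
$A^2$ in the first case and to $A\oplus A^*$ in the second. The expansion
\begin{equation}\label{Ey}
\frac{\omega(v,(z-B)^{-1}v')}{Q(z)}=\sum_{j\ge0}y_j(v,v')\,z^{-n-1-j}
\end{equation}
defines $y_j\in\Lambda^2V^*\otimes\Sym\g$. For $\beta=\sum\beta_ju^j$, the
algebra $H_\beta$ of \cite{EGG} is the quotient of $TV\rtimes U\g$ by
\[ [v,v']=\sum_j\beta_j\sym y_j(v,v'), \]
where $\sym$ is symmetrization. (In the symplectic case our $\beta_j$ is
called $\beta_{2j}$ in \cite{TK}.)

The answer involves a triangular change of parameter. Put
\[
\mathcal J(x)=\frac{\sinh(x/2)}{x/2}
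\Big(\frac{\sinh(x/4)}{x/4}\Big)^{2n-1}
\quad\text{or}\quad
\mathcal J(x)=\Big(\frac{\sinh(x/2)}{x/2}\Big)^{n}
\]
in the two cases. Let $P_0\in u^nk[u]$ be the unique polynomial for which
\begin{equation}\label{EP0}
\mathcal J(d/d\lambda)\,P_0(\lambda^\nu)-\lambda^{\nu n}\beta(\lambda^\nu)
\quad\text{has degree less than }\nu n .
\end{equation}
If $\beta=0$ then $P_0=0$. Otherwise $\deg P_0=N:=n+m$, where
$m=\deg\beta$. Write $W_r$ for the polynomials in $k[u]$ of degree at most
$r$, and set
\begin{gather*}
Z=k[t_1,\dots,t_n],\qquad P(u)=P_0(u)+t_1u^{n-1}+\dots+t_n,\\
E=Z[u]/(P),\qquad M=E/ZW_{n-1}.
\end{gather*}

\begin{theorem}\label{main}
Let $\xi_1,\dots,\xi_n$ be exterior variables with $\deg\xi_j=2\nu j-1$.
There are the following isomorphisms of graded algebras, which in degree
zero identify the center with $Z$.
\begin{enumerate}
\item Let $\beta\ne0$, and put $Y(u)=\sum_{i<m}Y_iu^i$, where the $Y_i$
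are variables of degree $2$. Then
\[
HH^*(H_\beta)\cong H^*\Big(
\frac{Z[Y_0,\dots,Y_{m-1}]}{(Y_0,\dots,Y_{m-1})^{n+1}}
\otimes\Lambda(\xi_1,\dots,\xi_n)\Big),
\]
where the differential is $Z$-linear, kills the $Y_i$, and sends $\xi_j$
to
\[ c_j=\sum_{P(\rho)=0}\rho^{(\nu-1)j}\,Y(\rho)^{\nu j}. \]
The sum runs over the $N$ roots of $P$; that is, it is a trace from $E$ to
$Z$.

\item Let $\beta=0$. Place $M$ in degree $2$, and let $\deg\epsilon=1$.
Then
\[
HH^*(H_0)\cong\big(\Sym_ZM\otimes\Lambda(\epsilon)\big)_{\le2n}
\otimes\Lambda(\xi_1,\dots,\xi_n),
\]
where the subscript denotes the quotient by all degrees above $2n$.
\end{enumerate}
\end{theorem}

The rest of this section reduces the theorem to invariant theory. We write
$\doteq$ for equality up to a nonzero constant factor; in formulas indexed
by $i$, the factor is independent of $i$. The Vandermonde determinant of
variables $b_1,b_2,\dots$ is denoted by $\Pi(b)$.

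\subsection{An involution and the Casimir functions}
Identify $X=\mf l^*$ with the space of pairs $(A,v)\in\g\times V$. Let $C$
be the algebra of polynomial polyvector fields on $X$, and let $\iota_f$
denote contraction with the differential of a function $f$. Call a
polyvector field \emph{vertical} if it involves only $V$-directions. Let
$K\subset C$ consist of the $G$-invariant vertical ones. Thus $y_j\in K^2$
and $K^{>2n}=0$. Let $\pi_0$ be the Lie--Poisson bivector. By Cartan's
formulas, $d_0=[\pi_0,-]$ preserves $K$.

Attach to $v$ a column $v^\sharp$ and a row $v^\flat$. These are $v$ and
$\omega(v,-)$ for $\mf{sp}_{2n}$, and the two components of $v$ for
$\mf{gl}_n$. Define $w(u)=\sum_{l<n}w_lu^l$ by
\[
w(\lambda^\nu)=c\,v^\flat\adj(\lambda-A)v^\sharp
=-c\det\begin{pmatrix}\lambda-A&v^\sharp\\ v^\flat&0\end{pmatrix},
\]
with a constant $c\ne0$ to be chosen below. The coadjoint action of $V$
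changes this matrix by row and column operations, so the $w_l$ are Casimir
functions of $\pi_0$. The quotient $w/Q$ is the generating series of the
functions $c\,v^\flat A^jv^\sharp$. Hence, by the first fundamental
theorem of invariant theory, $\OO=k[X]^G$ is generated by the $w_l$ and
the coefficients $q_1,\dots,q_n$ of $Q$.

Let $\varrho\in\OO$ be the resultant of $Q$ and $w$. For a polynomial
$F(u)$, let $\partial_F$ be the vertical vector field on
$\{\varrho\ne0\}$ with value $\frac12F(B)w(B)^{-1}v$ at $(A,v)$.

Identities between invariant vertical fields can be checked on
$\mf t^\circ\times V$, where $\mf t^\circ$ is the regular part of the
diagonal Cartan subalgebra $\mf t$. Here $A$ has eigenvalues $\pm a_i$ on
$V$, and $Q$ has roots $b_i=a_i^\nu$. Let $v_i^\pm$ be the corresponding
Darboux coordinates on $V$, and put
\begin{gather*}
\theta_i^\pm=\partial/\partial v_i^\pm,\qquad \mu_i=v_i^+v_i^-,\qquad
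Q_i(u)=Q(u)/(u-b_i),\\
h_i=v_i^+\theta_i^+-v_i^-\theta_i^-,\qquad
e_i=v_i^+\theta_i^++v_i^-\theta_i^- .
\end{gather*}
Regard $b_i$ locally as an invariant function of $A$. The definitions give
\begin{equation}\label{Ediag}
\begin{gathered}
w(b_i)\doteq a_i^{\nu-1}Q'(b_i)\mu_i,\qquad
d_0b_i\doteq a_i^{\nu-1}h_i,\qquad
\partial_{Q_i}\doteq\frac{e_i}{a_i^{\nu-1}\mu_i},\\
d_0b_i\wedge\partial_{Q_i}\doteq\theta_i^+\wedge\theta_i^-,\qquad
\partial_F=\sum_i\frac{F(b_i)}{Q'(b_i)}\partial_{Q_i},\qquad
\partial_Fw=F\bmod Q .
\end{gathered}
\end{equation}
In particular the $q_i$ and $w_l$ are algebraically independent.

\begin{lemma}\label{Lframe}\hfill
\begin{enumerate}
\item On $\{\varrho\ne0\}$, the fields $d_0q_i$ and $\partial_{u^l}$
$(0\le l<n)$ form a frame of the vertical tangent bundle.
\item For $F\in k[u]$ put $\kappa_F=d_0\partial_F$. Then $\kappa_F=0$ if
$\deg F<n$.
\item For a suitable $c$ we have $\kappa_{u^{n+j}}=y_j$ for all $j\ge0$.
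Moreover,
\begin{equation}\label{Egen}
y(z):=\sum_{l\ge0}\kappa_{u^l}z^{-l-1}
=\frac1{Q(z)}\sum_i\frac{d_0b_i\wedge\partial_{Q_i}}{z-b_i}.
\end{equation}
\item The bivector $\pi=\pi_0+\kappa_{P_0}$ is Poisson. Its differential
$d=[\pi,-]$ satisfies $dq_i=d_0q_i$ and $d\partial_F=\kappa_F$. For a
suitable sign, independent of $P_0$, the coefficients of
$\pm w-(P_0\bmod Q)$ are Casimir functions of $\pi$.
\end{enumerate}
\end{lemma}

These Poisson structures and Casimir functions are those of \cite{DT}.
The symmetry used below plays the role of the anti-involution in
\cite{TK}.

\begin{proof}
(1) The transition determinants from $(d_0b_i)$ to $(d_0q_i)$, and from
$(\partial_{Q_i})$ to $(\partial_{u^l})$, are $\pm\Pi(b)$ and
$\pm\Pi(b)^{-1}$. So the product of the $2n$ fields is a nonzero constant
multiple of $\prod_i\theta_i^+\wedge\theta_i^-$.

(2) Let $\deg F<n$. Each $\iota_{w_l}$ anticommutes with $d_0$, kills the
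$d_0q_i$, and sends $\partial_F$ to the coefficient of $u^l$ in $F$. Hence
$\iota_{w_l}\kappa_F=0$. By (1), $\kappa_F$ is therefore a combination of
the $d_0q_i\wedge d_0q_j$ with invariant coefficients. Consider the
automorphism of $X$ given by $(A,v)\mapsto(-A,\sqrt{-1}\,v)$ for
$\mf{sp}_{2n}$, and by transposition of $A,v^\sharp,v^\flat$ for
$\mf{gl}_n$. It fixes $Q$, $w$ and $\partial_F$, and it negates $\pi_0$.
It thus negates $\kappa_F$, while it fixes every such combination. So
$\kappa_F=0$.

(3) By (2), for any $F$ we have
\begin{equation}\label{Ekappa}
\kappa_F=\sum_{l<n}d_0(F\bmod Q)_l\wedge\partial_{u^l},
\end{equation}
where the subscript $l$ selects the coefficient of $u^l$. Now
\[ \sum_{l\ge0}(u^l\bmod Q)z^{-l-1}=\frac{1-Q(u)/Q(z)}{z-u}, \]
and the derivative of the right side in $b_i$ is $Q_i(u)/(Q(z)(z-b_i))$.
This proves \eqref{Egen}. By \eqref{Ediag}, the result is a constant
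multiple of \eqref{Ey}, and rescaling $w$ makes the constant $1$.

(4) We have $d_0\kappa_F=0$. Also $[\kappa_F,\kappa_{F'}]=0$ and
$[\kappa_F,q_i]=0$, because $\kappa_F$ is vertical and its coefficients
depend only on $A$. The field $e_i/\mu_i$ preserves the area form of the
$i$-th plane, so $[\kappa_F,\partial_{F'}]=0$. Finally, \eqref{Ekappa}
gives $dw_l=[\kappa_{P_0},w_l]=\pm d(P_0\bmod Q)_l$.
\end{proof}

We now embed $Z$ in $\OO$ by setting
$\sum t_iu^{n-i}=\pm w-(P_0\bmod Q)$. Then $d$ is $Z$-linear, and
\begin{equation}\label{EPw}
\OO=Z[q_1,\dots,q_n],\qquad P\equiv\pm w\pmod Q .
\end{equation}

\subsection{Reduction to Poisson cohomology}
Assume for the moment that $\mathbb R\subset k$. We use the following two
results; see \cite[\S\S6--8]{K}, \cite[Th\'eor\`emes 1.2 and 4.6]{MT} and
\cite{PT}.

\begin{itemize}
\item[(K1)] A polynomial Poisson structure $\pi$ on a vector space $X$
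determines an associative product
$f\star g=fg+\frac\hbar2\{f,g\}+\cdots$. The derivative of the formality
morphism is a chain map $\mathcal U_\pi$ from polyvector fields, with
differential $[\hbar\pi,-]$, to Hochschild cochains of $\star$. Modulo
$\hbar$ it is the Hochschild--Kostant--Rosenberg map, and it is
multiplicative up to a homotopy. In the product, the chain map and the
homotopy, the coefficient of $\hbar^l$ is a $GL(X)$-equivariant
differential expression of degree $l$ in $\pi$.

\item[(K2)] For $X=\mf l^*$, $\pi=\pi_0$ and $\hbar=1$, the Duflo map
$\mathcal D=\sym\circ J^{1/2}(\partial)$ is an algebra isomorphism
$(\Sym\mf l,\star)\to U\mf l$. Here
$J(x)=\det\frac{\sinh(\ad x/2)}{\ad x/2}$. Identify $HH^*(U\mf l)$ with
$H^*(\mf l,U\mf l)$ by antisymmetrization. Then $\mathcal U_{\pi_0}$
induces the map $H^*(\mf l,\Sym\mf l)\to H^*(\mf l,U\mf l)$ given by
$\mathcal D$ on coefficients.
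\end{itemize}

\begin{lemma}\label{Lduflo}
We have $\mathcal D\kappa_{P_0}=\sum_j\beta_j\sym y_j$.
\end{lemma}

\begin{proof}
Let $\Gamma=(\lambda-A)^{-1}/\det(\lambda-A)$, where for now $A$ is an
arbitrary matrix. The entries of $\Gamma$ are the first partial
derivatives of $1/\det(\lambda-A)$. Differentiating once more shows that
this function, and hence $\Gamma$, is killed by the $2\times2$ minors of
the matrix $(\partial/\partial A_{ab})$. These minors generate the ideal
of the matrices of rank at most one. Also $\Tr(\partial)$ acts on $\Gamma$
as $-d/d\lambda$. Let $\pr$ be the orthogonal projection from matrices to
$\g$. It follows that, if $f(\pr x)=\phi(\Tr x)$ for all $x$ of rank one,
then $f(\partial)$ acts on $\Gamma|_\g$ as $\phi(-d/d\lambda)$.

Let $x$ have rank one and trace $\tau\ne0$. For $\mf{gl}_n$, the nonzero
eigenvalues of $x$ on $\mf l$ are $\pm\tau$, each $n$ times. For
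$\mf{sp}_{2n}$, those of $\pr x$ on $V$ are $\pm\tau/2$. On $\mf l$ they
are therefore $\pm\tau$, once, and $\pm\tau/2$, each $2n-1$ times. In both
cases $J^{1/2}(\pr x)=\mathcal J(\tau)$.

By \eqref{Ey}, the components of
$\lambda^{\nu-1}y(\lambda^\nu)=\sum_l\kappa_{u^l}\lambda^{-\nu l-1}$ are
linear combinations of entries of $\Gamma$. Multiply by $F(\lambda^\nu)$,
take the residue, and integrate by parts. This gives
$J^{1/2}(\partial)\kappa_F=\kappa_{\tilde F}$, where
$\tilde F(\lambda^\nu)=\mathcal J(d/d\lambda)F(\lambda^\nu)$. Now apply
\eqref{EP0} and Lemma \ref{Lframe}.
\end{proof}

\begin{prop}\label{Pquant}
There is an isomorphism of graded algebras $HH^*(H_\beta)\cong H^*(C,d)$.
\end{prop}

\begin{proof}
Give $\g$ weight $1$ and $V$ weight $m+1$ (weight $1$ if $\beta=0$). Every
term of $\pi$ has negative weight. Hence all series in (K1) are finite
when evaluated on polynomials, and we may put $\hbar=1$. We obtain a
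filtered algebra $H=(k[X],\star)$ with $\gr H=k[X]$.

To identify $H$, use the grading by degree in $V$. Here $\pi_0$ has degree
$0$ and $\kappa_{P_0}$ has degree $-2$. So $\star=\sum\star_i$, where
$\star_i$ has degree $-2i$, the product $\star_0$ is that of (K2), and
$\star_1$ is its first variation in the direction $\kappa_{P_0}$. For
degree reasons, the relations of $TV\rtimes U\g$ hold in $H$, and
\[ v\star v'-v'\star v=v\star_1v'-v'\star_1v\qquad(v,v'\in V). \]
By (K2), the antisymmetrization of $\star_1$ on $\mf l$, transported to
$U\mf l$, differs from $\mathcal D\kappa_{P_0}$ by the coboundary of a map
$\mf l\to U\mf l$. This map can be taken of degree $-2$, so it is zero.
Lemma \ref{Lduflo} now gives a homomorphism $H_\beta\to H$. It takes a
spanning set of PBW monomials to a basis, so it is an isomorphism.

Consider the Hochschild cochains of $H$ which raise the weight filtration
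by a bounded amount. Filtering by this amount gives a complete and
exhaustive filtration, and $\mathcal U_\pi$ is a filtered map from $C$ to
this complex. Its associated graded is the Hochschild--Kostant--Rosenberg
map, so it is a quasi-isomorphism. It is multiplicative on cohomology by
(K1).

Finally, bounded cochains compute $HH^*(H)$. Indeed, the Koszul bimodule
resolution of $k[X]$ lifts to a filtered resolution of $H$ by free
bimodules of finite rank. This is filtered homotopy equivalent to the bar
resolution, and every cochain on it is bounded.
\end{proof}

\begin{remark}
It suffices to prove Theorem \ref{main} when $\mathbb R\subset k$. Any $k$
embeds in an algebraically closed field containing $\mathbb R$, and the
finite resolution shows that $HH^*$ commutes with this extension. In (1)
both sides are then finitely generated graded algebras, so an isomorphism
descends to $k$ by the Nullstellensatz. In (2) the isomorphism of
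Proposition \ref{Pquant} is induced by $\mathcal D$, which is defined over
$\mathbb Q$. All remaining arguments work over $k$.
\end{remark}

\subsection{Reduction to invariants}
The contractions $\iota_x$, $x\in\g$, make $(C,d)$ a $\g$-differential
algebra with basic subalgebra $K$. The constant vector fields in the
$\g$-directions form a connection $\vartheta\in C^1\otimes\g$. Let
$\Theta$ be its curvature; it vanishes when $\beta=0$. The polynomials
$f_j(x)=\Tr x^{\nu j}$, $1\le j\le n$, freely generate $k[\g]^G$, and each
$f_j(\Theta)$ is a cocycle in $K^{2\nu j}$. The next lemma is Chevalley's
theorem \cite{C} in our setting.

\begin{lemma}\label{Lchev}
Let $g_j\in K$ be a cocycle cohomologous to a nonzero multiple of
$f_j(\Theta)$. Then $K\subset C$ extends to a quasi-isomorphism of
differential graded algebras $K\otimes\Lambda(\xi_1,\dots,\xi_n)\to C$,
where $d\xi_j=g_j$.
\end{lemma}

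\begin{proof}
Rescaling $\xi_j$ and adding to it an element of $K$, we may assume that
$g_j=f_j(\Theta)$. Send $\xi_j$ to the Chern--Simons form of $f_j$, and
filter by the number of vertical directions. The associated graded of $C$
is the Chevalley--Eilenberg complex of $\g$ with coefficients in the
semisimple module of vertical polyvector fields. Its cohomology is
$K\otimes H^*(\g)$. The leading terms of the Chern--Simons forms are
exterior generators of $H^*(\g)$, which proves the lemma.
\end{proof}

\section{Invariant polyvector fields}\label{Sinv}

\subsection{A description by symmetric polynomials}
Let $\Omega_i$ be the complex of $S_i$-invariant polynomial differential
forms in $b_1,\dots,b_i$, and put $R_i=\Omega_i^0$. By Solomon's theorem
\cite{S}, $\Omega_n$ is the de Rham complex of $k[q_1,\dots,q_n]$. Let
$S^jW_r$ be the space of symmetric polynomials in $u_1,\dots,u_j$ of
degree at most $r$ in each variable. For $0\le p\le s\le n$ and $r=n-s$,
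put
\[ L_s^p=\Lambda_Z^pE\otimes\Omega_{n-p}\otimes S^{s-p}W_r . \]
Besides the de Rham differential $d$, there is a map
$\delta:L_s^p\to L_s^{p+1}$. To apply it, substitute $b_1=u_1=u$ and
$db_1=0$, and append the resulting polynomial in $u$ to the exterior
product. By symmetry $\delta^2=0$, and $\delta$ commutes with $d$.

Regard $\Lambda^sW_{n-1}$ as a space of alternating polynomials. Division
by $\Pi(u)$ identifies it with $S^sW_r$. Using $F\mapsto\partial_F$, Lemma
\ref{Lframe} and \eqref{EPw} give an isomorphism of differential graded
algebras
\[
K[\varrho^{-1}]=(Z\otimes\Omega_n\otimes\Lambda W_{n-1})[\varrho^{-1}]
=\bigoplus_sL_s^0[\varrho^{-1}].
\]
A $j$-form in $L_s^0$ has polyvector degree $s+j$.

\begin{prop}\label{Pker}
We have $K=\bigoplus_{s=0}^nK_s$, where $K_s=\ker(\delta:L_s^0\to L_s^1)$.
\end{prop}

\begin{proof}
The resultant $\varrho$ is coprime in $k[X]$ to the discriminant of $A$.
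Indeed, an irreducible common factor would be an invariant function of $A$
alone, whereas $\varrho=\pm1$ when $w=1$. Therefore
$\alpha\in K[\varrho^{-1}]$ lies in $K$ exactly when it is regular where
$A$ is regular semisimple. By invariance this can be tested on
$\mf t^\circ\times V$.

The torus-invariant polyvector fields on the $i$-th plane form a free
$k[\mu_i]$-module with basis $1$, $h_i$, $e_i$, $h_i\wedge e_i/\mu_i$. By
\eqref{Ediag} and \eqref{EPw}, up to units on $\mf t^\circ$ these are
\[ 1,\qquad db_i,\qquad P(b_i)\partial_{Q_i},\qquad
db_i\wedge\partial_{Q_i}. \]
Expand $\alpha$ in the frame $db_i,\partial_{Q_i}$. It is regular if and
only if two conditions hold. First, its coefficients have no poles on
$\mf t^\circ\times V$. By the coprimality above, this means that
$\alpha\in\bigoplus L_s^0$. Second, the coefficient of each monomial
containing $\partial_{Q_i}$ but not $db_i$ is divisible by $P(b_i)$.

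By symmetry it is enough to impose the second condition for $i=1$. Since
$Q_j(b_1)=0$ for $j\ne1$, it says that substituting $u_1=b_1$ and $db_1=0$
in the alternating polynomial gives a multiple of $P(b_1)$. As $P(b_1)$ is
monic and linear in $t_n$, divisibility by it is unaffected by
localization in the $a_i$ or by removing the factor $\Pi(u)$. So the
condition is $\delta\alpha=0$.
\end{proof}

\subsection{A resolution}
For a complex of $Z$-modules $[\mathcal F\to E]$ in degrees $0,1$, let
$\Sym^s[\mathcal F\to E]$ be the $S_s$-invariants of its $s$-th tensor
power. Its term of degree $p$ is $\Lambda^pE\otimes_Z\Sym^{s-p}\mathcal F$.

\begin{lemma}\label{Ltor}
If $\mathcal F$ is free and $s\le n$, then $\Sym^s[\mathcal F\to E]$
computes the derived symmetric power.
\end{lemma}

\begin{proof}
It suffices to show that $E^{\otimes p}$ is the derived tensor power for
$p\le n$. Since $E$ has the free resolution $Z[u]\xrightarrow{P}Z[u]$,
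this means that $P(u_1),\dots,P(u_p)$ is a regular sequence in
$Z[u_1,\dots,u_p]$. The locus where the $u_i$ take exactly $l$ values has
dimension $l$. Over it the equations impose $l$ independent affine
conditions on $t$. So their zero set has dimension $n$, as required.
\end{proof}

\begin{lemma}\label{Lexact}
The complex $(L_s^\bullet,\delta)$ is a resolution of $K_s$.
\end{lemma}

\begin{proof}
Taking the coefficient of the last $j$ differentials gives
$\Omega^j_{n-p}\cong\Lambda^jk[b]\otimes R_{n-j-p}$, with $R_i=0$ for
$i<0$. The map $\delta$ does not affect the first factor. So it is enough
to prove that
\[ \mathcal C(i,s,r)^p=\Lambda^pE\otimes R_{i-p}\otimes S^{s-p}W_r \]
is exact in positive degrees whenever $0\le s\le n$, $r\ge-1$ and
$i\le s+r$. We use induction on $s+r$. If $s=0$ the complex lies in degree
zero, and if $r=-1$ it vanishes.

Suppose next that $i=s+r$. The ring $R_j\otimes R_r$ is free over
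$R_{j+r}$, with a basis of Schur polynomials in the first $j$ variables
whose diagrams fit in a $j\times r$ box. In other words, substituting
$b_1=u_1,\dots,b_j=u_j$ is an isomorphism
$R_{j+r}\otimes S^jW_r\to R_j\otimes R_r$. Up to nonzero scalars in the
differentials, these isomorphisms identify $\mathcal C(i,s,r)$ with
$R_r\otimes\Sym^s[Z[u]\to E]$. The map $Z[u]\to E$ is surjective with free
kernel, so Lemma \ref{Ltor} gives the claim.

Finally let $i<s+r$. Taking the coefficient of the $r$-th power of the
last variable gives exact sequences
$0\to S^jW_{r-1}\to S^jW_r\to S^{j-1}W_r\to0$, as one sees on monomial
symmetric functions. They assemble into an exact sequence of complexes
\[
0\to\mathcal C(i,s,r-1)\to\mathcal C(i,s,r)\to\mathcal C(i,s-1,r)\to0 .
\]
The induction hypothesis applies to both ends.
\end{proof}

Put $r=n-s$ again, and $M_s=E/ZW_r$, so that $M_1=M$. For
$e\otimes\alpha\in L_s^p$ of form degree $j=s-p$, define
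\[
I_p(e\otimes\alpha)=e\wedge\int_0^{u_1}\!\!\cdots\!\int_0^{u_j}
\alpha(b_1,\dots,b_j,0,\dots,0;u_1,\dots,u_j)\ \in\ \Lambda_Z^sM_s .
\]
Here the integral, an element of $k[u]^{\otimes j}$, is projected to
$\Lambda^jM_s$.

\begin{prop}\label{Pcoh}
We have $H^{s+p}(K_s)\cong H^p(\Sym^s[Z\otimes W_r\to E])$ for all $p$.
Moreover, $I_0$ induces an isomorphism $H^{2s}(K_s)\to\Lambda^sM_s$.
\end{prop}

\begin{proof}
By Lemma \ref{Lexact}, $K_s$, graded by form degree, is quasi-isomorphic
to the total complex of $L_s^\bullet$. By the Poincar\'e lemma, so is the
subcomplex in which every $\Omega_{n-p}$ is replaced by the constants.
This subcomplex is $\Sym^s[Z\otimes W_r\to E]$, and $I_s$ identifies its
top cohomology with $\Lambda^sM_s$.

Let $\alpha\in L_s^p$ have form degree $s-p-1$, and apply Stokes' formula
to $I_p(d\alpha)$. The face $b_i=0$ gives a polynomial of degree at most
$r$ in $u_i$, which vanishes in $\Lambda^sM_s$. By symmetry, each face
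$b_i=u_i$ contributes $I_{p+1}(\delta\alpha)$. Thus
\[ I_p(d\alpha)=(s-p)\,I_{p+1}(\delta\alpha). \]
So a combination of $I_0,\dots,I_s$ with nonzero coefficients kills all
total coboundaries. The induced map on cohomology is a multiple of $I_s$
on the subcomplex of constants, and a multiple of $I_0$ on $K_s$.
\end{proof}

\subsection{Classes that generate the cohomology}
Extend $F\mapsto\kappa_F=d\partial_F$ to $Z[u]$ by linearity. If $P$
divides $F$, then $\partial_F$ is polynomial by \eqref{EPw}, so $\kappa_F$
is a coboundary in $K$. We thus have a map $M\to H^2(K_1)$.

\begin{prop}\label{Pprod}
For $0\le s\le n$, multiplication gives an isomorphism
$\Sym_Z^sM\to H^{2s}(K_s)$.
\end{prop}

\begin{proof}
We apply $I_0$ to $y(z_1)\cdots y(z_s)$. Put $b_{s+1}=\dots=b_n=0$, and
let $i,j$ run from $1$ to $s$. By \eqref{Egen}, the product becomes, up to
a constant,
\[
\frac1{\prod_jQ(z_j)}\per\Big(\frac1{z_j-b_i}\Big)
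\frac{\det(Q_i(u_j))}{\Pi(u)}\,db_1\cdots db_s .
\]
Cauchy's determinant formula gives
\[
\frac{\det(Q_i(u_j))}{\Pi(u)}=\pm\Pi(b)\prod_ju_j^r,\qquad
\frac{\Pi(b)}{\prod_jQ(z_j)}
=\pm\frac{\det(1/(z_j-b_i))}{\Pi(z)\prod_jz_j^r}.
\]
By Borchardt's identity, the product of the determinant and the permanent
of $(1/(z_j-b_i))$ is $\det(1/(z_j-b_i)^2)$. Furthermore,
\[
\frac{u^r}{z^r}\int_0^u\frac{db}{(z-b)^2}
=\sum_{l>r}u^lz^{-l-1}=:\chi(z).
\]
Together these give
\begin{equation}\label{Ewron}
I_0\big(y(z_1)\cdots y(z_s)\big)\doteq
\frac{\chi(z_1)\wedge\dots\wedge\chi(z_s)}{\Pi(z)} .
\end{equation}

It remains to see that this map $\Sym^sM\to\Lambda^sM_s$, a variant of the
classical Wronskian isomorphism, is bijective. Let $\mathcal N$ be any
$Z$-module. Evaluation on the generating series identifies
$\Hom_Z(\Sym^sM,\mathcal N)$ with the symmetric series
\[ \Psi\in(z_1\cdots z_s)^{-n-1}\mathcal N[[z_1^{-1},\dots,z_s^{-1}]] \]
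such that $P(z_1)\Psi$ contains no negative power of $z_1$. It identifies
$\Hom_Z(\Lambda^sM_s,\mathcal N)$ with the alternating series satisfying
the same conditions, with $-r-2$ in place of $-n-1$. By \eqref{Ewron}, the
induced map from the second module to the first is division by $\Pi(z)$.
Since $\Pi(z)$ is a polynomial of degree $s-1$ in each variable,
multiplication by it maps the first module to the second, and is an
inverse. As $\mathcal N$ is arbitrary, the map is bijective.
\end{proof}

\begin{cor}\label{CK}
If $\beta\ne0$, then the natural map
\[ \mathcal A=Z[y_0,\dots,y_{m-1}]/(y_0,\dots,y_{m-1})^{n+1}\to K \]
is a quasi-isomorphism, where $\mathcal A$ has zero differential.
\end{cor}

\begin{proof}
The map exists because $K^{>2n}=0$. The leading coefficient of $P$ is a
nonzero constant. So for $s\ge1$ the map $Z\otimes W_r\to E$ is injective
with free cokernel. By Proposition \ref{Pcoh}, $K_s$ has cohomology only
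in degree $2s$. Now apply Proposition \ref{Pprod}, noting that $M$ has the
basis $u^n,\dots,u^{N-1}$.
\end{proof}

\subsection{The undeformed case}

\begin{proof}[Proof of the second part of Theorem \ref{main}]
Here $\Theta=0$. By Proposition \ref{Pquant} and Lemma \ref{Lchev},
$HH^*(H_0)\cong H^*(K)\otimes\Lambda(\xi_1,\dots,\xi_n)$, so we have to
compute $H^*(K)$.

We first show that $K_s$ has cohomology only in degrees $2s-1$ and $2s$.
We may assume $s\ge2$. By Proposition \ref{Pcoh} and Lemma \ref{Ltor}, we
must show that the complex of free modules
\[ \mathcal G=\Sym^s\big[Z[u]\xrightarrow{P}Z[u]/ZW_r\big] \]
is exact below degree $s-1$. Take a prime of $Z$ not containing
$(t_1,\dots,t_{s-1})$. Over its residue field $r<\deg P<n$, so the map in
brackets is injective, with cokernel of dimension at most $s-2$. The fiber
of $\mathcal G$ is therefore acyclic. Over a Noetherian ring, a complex of
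flat modules with acyclic fibers is acyclic. Hence $\mathcal G[t_i^{-1}]$
is acyclic for $i<s$. It follows that $\mathcal G$ is quasi-isomorphic to
its tensor product with the extended \v Cech complex of
$t_1,\dots,t_{s-1}$. The latter has cohomology only in degree $s-1$, which
proves the claim.

Consequently $H^{2s}(K)=H^{2s}(K_s)=\Sym^sM$ and
$H^{2s-1}(K)=H^{2s-1}(K_s)$ for $s\le n$. Let
$\epsilon=\sum e_i=\pm2\partial_P$ be the Euler field of $V$. It is a
cocycle in $K_1$. It kills $H^{2s-1}(K)$, because $H^{2s}(K_{s+1})=0$.

The divergence operator preserves $K$, and it anticommutes with $d$ since
$\mf l$ is unimodular. Its anticommutator with multiplication by
$\epsilon$ acts by $2n-i+l$ on vertical $i$-vectors whose coefficients
have degree $l$ in $v$. This number is positive for $i<2n$. So the complex
$(H^*(K),\epsilon\cdot)$ is exact in degrees below $2n$. Therefore
$\epsilon:H^{2s-2}(K)\to H^{2s-1}(K)$ is bijective for $1\le s\le n$,
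which gives the stated ring.
\end{proof}

\section{Characteristic classes}\label{Schar}

Let $\beta\ne0$. Define $Y(z)=\sum_{i<m}Y_iz^i$ to be the polynomial part
of $P(z)y(z)$. Its coefficients are obtained from $y_0,\dots,y_{m-1}$ by
an invertible triangular substitution over $Z$. So $\mathcal A$ is the
truncated polynomial ring of Theorem \ref{main}, and $c_j\in\mathcal A$.

\begin{prop}\label{Pchern}
The cocycle $f_j(\Theta)$ is cohomologous in $K$ to a nonzero multiple of
$c_j$.
\end{prop}

\begin{proof}
If $m=0$ or $\nu j>n$, both classes vanish, so assume otherwise. We extend
$f_j(\Theta)$ to an equivariant cocycle and evaluate it at fixed points of
the torus.

\emph{Step 1.} Let $\zeta_n,\dots,\zeta_{N-1}$ be coordinates on $k^m$,
and put $P_\zeta=P_0+\sum\zeta_lu^l$. By Lemma \ref{Lframe},
$\hat\pi=\pi+\sum\zeta_l\kappa_{u^l}$ is a Poisson structure on
$X\times k^m$, and the coefficients of
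\[ \hat P=P_\zeta-(P_\zeta\bmod Q)\pm w \]
are Casimir functions. Let $\eta$ be the generic linear functional on
$W_{N-1}$, with coordinates $\eta_l=\eta(u^l)$ of degree $2$. Put
$\Phi=\eta(\hat P-P_0)$. The derivation $D=[\hat\pi,-]+\iota_\Phi$ has
square zero and preserves the ideal $(\zeta)$. It therefore acts on
\[
\hat C=C\otimes\Lambda(\partial/\partial\zeta_l)\otimes k[\eta]
\ \supset\
\hat K=K\otimes\Lambda(\partial/\partial\zeta_l)\otimes k[\eta].
\]
Again $\hat C$ is a $\g$-differential algebra, with basic subalgebra
$\hat K$ and connection $\vartheta$. The curvature is now
$\hat\Theta=\Theta\pm\nabla\Phi$, where $\nabla$ is the gradient in $A$.

\emph{Step 2.} Let $\mf a\subset\hat K$ be the ideal generated by
$\eta_0,\dots,\eta_{n-1}$. Modulo $\mf a$, the differential $D$ agrees
with $d$ on $K$, and
$D(\partial/\partial\zeta_l)=\eta_l\mp\kappa_{u^l}$, with a sign
independent of $l$. So there is a homomorphism of differential graded
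algebras
\[
\varphi:\hat K\to K,\qquad \partial/\partial\zeta_l\mapsto0,\quad
\eta_l\mapsto\pm\kappa_{u^l},
\]
and it induces a quasi-isomorphism $\hat K/\mf a\to K$. By Corollary
\ref{CK}, every class of $\hat K/\mf a$ is represented in $Z[\eta]$. The
same holds for each $\mf a^i/\mf a^{i+1}$, which is a sum of copies of
$\hat K/\mf a$. Elements of $Z[\eta]$ are cocycles in $\hat K$, and the
$\mf a$-adic filtration is finite in each degree. Hence
\begin{equation}\label{Eext}
f_j(\hat\Theta)=g+D\alpha
\end{equation}
for some $\alpha\in\hat K$ and some $g\in Z[\eta]$, homogeneous of degree
$\nu j$ in $\eta$. Since $\nabla\Phi$ involves only
$\eta_0,\dots,\eta_{n-1}$, applying $\varphi$ shows that $f_j(\Theta)$ is
cohomologous to $\varphi(g)$.

\emph{Step 3.} Take the part of \eqref{Eext} of polyvector degree zero. It
shows that $g=f_j(\pm\nabla\Phi)$ at every point with $\zeta=0$ where the
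derivatives of $\Phi$ in $v$ and $\zeta$ vanish.

Fix $t\in k^n$ such that $P$ has distinct nonzero roots
$\rho_1,\dots,\rho_N$; such $t$ are dense. Introduce linear coordinates
$\gamma_i$ by $\eta(F)=\sum\gamma_iF(\rho_i)$. Suppose that at most $n$ of
the $\gamma_i$ are nonzero, and number the roots so that $\gamma_i=0$ for
$i>n$. Choose $A\in\mf t^\circ$ with $b_i=\rho_i$ for $i\le n$. By
\eqref{EPw}, the Casimir functions take the value $t$ at $(A,0)$. At this
point the derivatives of $\Phi$ in $v$ vanish, as $w$ is quadratic in $v$.
So do those in $\zeta$, as $\eta$ kills multiples of $Q$.

Let $A$ vary in $\mf t^\circ$, with $v=0$ and $\zeta=0$. Then
$\hat P(b_l)=0$ identically for each $l$. Differentiating gives
$\partial\Phi/\partial b_i=-\gamma_iP'(b_i)$ at our point. By invariance
$\nabla\Phi\in\mf t$, and its $i$-th coordinate is
$\doteq a_i^{\nu-1}\partial\Phi/\partial b_i$. Thus
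\begin{equation}\label{Eg}
g\doteq\sum_{i=1}^N\rho_i^{(\nu-1)j}\big(\gamma_iP'(\rho_i)\big)^{\nu j}
\end{equation}
whenever at most $n$ of the $\gamma_i$ are nonzero, with a constant
depending only on $\g$ and $j$. A monomial of degree $\nu j\le n$ involves
at most $n$ variables. So \eqref{Eg} holds for all $\eta$.

Finally, the polynomial part of $P(z)\sum\eta_lz^{-l-1}$ is
$\sum\gamma_iP(z)/(z-\rho_i)$. Its value at $\rho_i$ is
$\gamma_iP'(\rho_i)$, and $\varphi$ sends it to $\pm Y(z)$. Hence
$\varphi(g)\doteq c_j$.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{main}]
Put $d\xi_j=c_j$. In the sequence
\[ \mathcal A\otimes\Lambda(\xi_1,\dots,\xi_n)\to
K\otimes\Lambda(\xi_1,\dots,\xi_n)\to C, \]
the first map is a quasi-isomorphism by Corollary \ref{CK}, after
filtering by the number of $\xi$'s. The second is one by Lemma \ref{Lchev}
and Proposition \ref{Pchern}. Proposition \ref{Pquant} completes the
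proof.
\end{proof}

For example, let $\g=\mf{gl}_n$ and $m=1$. Then $c_j=(n+1)Y_0^j$, and the
cohomology is an exterior algebra over $Z$ on classes of degrees
$3,5,\dots,2n+1$. This agrees with the isomorphism
$H_\beta\cong U\mf{sl}_{n+1}$ of \cite{EGG}.

\section{Derivations, commutator quotient and freeness}

\subsection{Derivations}

\begin{cor}\label{Cder}
The $Z$-module $HH^1(H_\beta)$ is free.
\begin{enumerate}
\item For $\mf{sp}_{2n}$ its rank is $0$ if $\beta\ne0$, and $1$ if
$\beta=0$.
\item For $\mf{gl}_n$ its rank is $0$ if $\beta$ is nonconstant, $1$ if
$\beta$ is a nonzero constant, and $2$ if $\beta=0$.
\end{enumerate}
If $\beta\ne0$, then $HH^2(H_\beta)$ is free as well, of rank $m$ in the
first case and $\max(m-1,0)$ in the second.
\end{cor}

\begin{proof}
For $\mf{sp}_{2n}$, all $\xi_j$ have degree at least $3$. For $\mf{gl}_n$
the only exception is $\xi_1$, of degree $1$. If $m\ge1$, its differential
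$c_1=NY_0+\cdots$ is part of a basis of $M$.
\end{proof}

\subsection{Commutator quotient}

\begin{cor}\label{Ccomm}
Let $\ell=\dim\mf l$. For every $\beta$ there are isomorphisms of
$Z$-modules $HH_i(H_\beta)\cong HH^{\ell-i}(H_\beta)$. In particular
$H_\beta/[H_\beta,H_\beta]\cong\Sym_Z^nM$, which for $\beta\ne0$ is free
of rank $\binom{m+n-1}{n}$.
\end{cor}

\begin{proof}
Put $H=H_\beta$, and lift the Koszul resolution $G$-equivariantly, as in
Proposition \ref{Pquant}. It shows that $\Ext^i_{H^e}(H,H^e)=0$ for
$i\ne\ell$. It also shows that $\Ext^\ell_{H^e}(H,H^e)$ is free on each
side on one $G$-invariant generator $e$. We have $ea=\sigma(a)e$ for a
$G$-equivariant filtered automorphism $\sigma$ with $\gr\sigma=1$.

For $v\in V$, the element $\sigma(v)-v$ has lower weight than $v$, so it
lies in $U\g$. It is negated by $-1\in G$, and hence is zero. Inner
derivations act trivially on Hochschild cohomology, so the differential of
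the $G$-action on $\Ext^\ell$ is the commutator action of $\g$. As $e$ is
invariant, $\sigma$ fixes $\g$. Thus $\Ext^\ell\cong H$ as a bimodule, and
Van den Bergh's duality theorem \cite{V} gives the first assertion. The
part of degree $\ell$ in Theorem \ref{main} is
$\Sym^nM\cdot\xi_1\cdots\xi_n$.
\end{proof}

For $\mf{sl}_2$, the commutator quotient is generated by
$1,\Delta,\dots,\Delta^{m-1}$, where $\Delta$ is the Casimir element
\cite[Theorem 3.1]{TK}. These elements are therefore a basis, as
conjectured in \cite{TK}. That case can also be obtained by combining
\cite{LT} with \cite{ES}.

\subsection{Freeness over the center}

\begin{cor}\label{Cfree}
Let $\g=\mf{sp}_{2n}$ and $\beta\ne0$.
\begin{enumerate}
\item If $n=1$, then
$HH^*(H_\beta)\cong Z[Y_0,\dots,Y_{m-1}]/(Y_0,\dots,Y_{m-1})^2
\otimes\Lambda(\xi_1)$. It is free over $Z$, with ranks $1,0,m,1,0,m$ in
degrees $0,\dots,5$.
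\item Let $n,m\ge2$. If $P_0$ is not a monomial, then $HH^4(H_\beta)$ is
free of rank $\binom{m+1}2-1$. If $P_0$ is a monomial, then
$HH^4(H_\beta)$ is not projective; for $m=2$ it is $Z^2\oplus Z/(t_1)$.
\end{enumerate}
\end{cor}

\begin{proof}
For $n=1$ the quadratic element $c_1$ vanishes in $\mathcal A$, which
gives (1). For $n\ge2$ we have $HH^4=\Sym^2M/Zc_1$, where
\[ c_1=\sum_{0\le i,j<m}p_{i+j+1}Y_iY_j,\qquad
p_l=\sum_{P(\rho)=0}\rho^l . \]
By Newton's identities, $p_1,\dots,p_m$ are constants, and they all vanish
exactly when $P_0$ is a monomial. If one of them is nonzero, $c_1$ is part
of a basis. Otherwise $p_{m+1}\doteq t_1$, so $c_1$ is nonzero but
vanishes at $t=0$. The fiber dimension of $HH^4$ then jumps at $t=0$. For
$m=2$ we get $c_1\doteq t_1Y_1^2$.
\end{proof}

\end{document}
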